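\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\M}{\mathcal M}\newcommand{\J}{\mathcal J}\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}\newcommand{\PB}{\mathcal{PB}}\newcommand{\Sy}{\mathcal S}
\newcommand{\Z}{\mathbb Z}\newcommand{\Prob}{\mathbf P}\newcommand{\Ex}{\mathbf E}
\newcommand{\bt}{\mathbf t}
\newcommand{\bal}{\operatorname{bal}}\newcommand{\re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Counting idempotents and idempotent generating sets\\ in diagram monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give asymptotic solutions to two enumeration problems for diagram monoids. First, the Motzkin and Jones monoids of degree $n$ have asymptotically $c\,9^n/n^3$ and $c'\,4^n/n^3$ idempotents, where $c'$ is determined by the parity of $n$. Both formulae have power-saving error terms, and the rank of a random idempotent has a limit law with an exponential tail. The Jones case rests on a polynomial four-arm estimate for random meandric systems. For the Kauffman monoid, the number of idempotents grows at the same exponential rate as the meandric numbers. Second, we find an explicit asymptotic formula for the number of minimum-size idempotent generating sets of the singular ideal of the Brauer monoid, and of the idempotent-generated part of the partial Brauer monoid.

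\medskip
{\it Keywords}: Motzkin monoids, Jones monoids, Brauer monoids, idempotents, generating sets, meanders, percolation, permanents.

MSC: 20M20; 05A16, 60C05, 60K35.
\end{abstract}

\section{Introduction}

Much of the structure of a diagram monoid is carried by its idempotents. They mark the non-zero entries in the sandwich matrices of its principal factors, and so enter the representation theory of the associated algebra \cite{Wilcox}. They also generate many of its ideals \cite{EG,DEG}. Two counting problems arise at once: how many idempotents are there, and in how many ways can a smallest generating set be chosen from among them? For the singular transformations of a finite set, Howie \cite{Howie} answered the second question in terms of strongly connected tournaments.

In their study of the Motzkin monoid $\M_n$ and the partial Brauer monoid $\PB_n$, Dolinka, East and Gray \cite{DEG} point out that planarity affects these two problems in opposite ways. Formulae are known for the numbers of idempotents in $\PB_n$ and in the Brauer monoid $\B_n$ \cite{D1}. For $\M_n$ and the Jones (or Temperley--Lieb) monoid $\J_n$, the closest earlier work is \cite{D2}, which gives a criterion for idempotency, algorithms and tables; see also \cite{Kauffman}. To our knowledge, no asymptotic formula has been available in either planar case. In the other direction, the minimum-size idempotent generating sets of $\J_n\setminus\{1\}$ are counted by Fibonacci numbers \cite{EG}. Those of the singular ideal $\B_n\setminus\Sy_n$ are classified in \cite{EG}, and their enumeration is recorded as an open problem at the end of \cite[Section 3]{DEG}.

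Here we solve both outstanding problems asymptotically. Writing $E(S)$ for the set of idempotents of $S$, we prove that for some $c>0$,
\[
|E(\M_n)|=\frac{27\gamma_{\M}}{4\pi}\cdot\frac{9^n}{n^3}\big(1+O(n^{-c})\big)
\qquad\text{and}\qquad
|E(\J_n)|=\frac{8\gamma_{\J}^{(n\bmod2)}}{\pi}\cdot\frac{4^n}{n^3}\big(1+O(n^{-c})\big).
\]
The positive constants $\gamma$ are sums of geometrically convergent series of probabilities. We do not obtain closed forms for them, or the best value of $c$. For the number $d_n$ of minimum-size idempotent generating sets of $\B_n\setminus\Sy_n$, we prove
\[
d_n\sim\sqrt\pi\,n\Big(\frac43\Big)^{(n-1)/2}(2n)^{\binom n2}\exp\Big(-\frac{n^2}2-\frac n4-\frac{97}{324}\Big).
\]

The main difficulty is that idempotency depends on long paths in a random graph. For $\J_n$, this graph is a perturbation of the \emph{infinite noodle} of Curien, Kozma, Sidoravicius and Tournier \cite{CKST}, which is the local limit of uniform meandric systems \cite{FT}; see also \cite{BGP}. It is shown in \cite{CKST} that the infinite noodle has at most one infinite component. We need, and prove, a quantitative counterpart: the probability that two neighbouring strands both reach distance $m$ in both directions is at most $m^{-1/4+o(1)}$. The proof conditions on enough information to leave an ordinary bond percolation, using a form of the Boolean decomposition of Simion and Ullman \cite{SU}. It then applies the counting argument of Aizenman, Kesten and Newman \cite{AKN}, as simplified and quantified in \cite{GGR,Cerf}. Our treatment of $d_n$ is in the spirit of McKay's enumeration of regular tournaments \cite{McKay}.

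Section \ref{sec:prelim} collects definitions and encodes diagrams by words. In Section \ref{sec:rank} we show that idempotents of large rank are exponentially rare, and in Section \ref{sec:limit} we reduce the enumeration to an estimate in an infinite random graph. Sections \ref{sec:M} and \ref{sec:J} prove this estimate for $\M_n$ and $\J_n$, giving Theorems \ref{thm:M} and \ref{thm:J}. The latter section also treats the Kauffman monoid (Theorem \ref{thm:K}). Section \ref{sec:B}, which is independent of Sections \ref{sec:rank}--\ref{sec:J}, concerns $d_n$ (Theorem \ref{thm:B}). Section \ref{sec:values} gives some numerical values.

Intervals $[a,b]$ consist of integers, and $[n]=[1,n]$. The letters $C$ and $c$ denote positive absolute constants that may change between occurrences.

\section{Preliminaries}\label{sec:prelim}

\subsection{Diagram monoids}

The elements of $\PB_n$ are the partitions of $[n]\cup[n]'$ into blocks of size at most $2$, drawn as graphs on two rows of $n$ vertices. Products are formed by stacking, and discarding the components that lie in the middle row. The \emph{rank} of a diagram is the number of edges joining its two rows. The submonoid $\B_n$ consists of the diagrams without singleton blocks, $\M_n$ consists of the planar diagrams, and $\J_n=\B_n\cap\M_n$. The group of units of $\B_n$ is the symmetric group $\Sy_n$.

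A \emph{half-diagram} on $[n]$ is a non-crossing set of disjoint arcs, with each remaining point labelled as a \emph{singleton} or a \emph{defect}, such that no arc passes over a defect. Its rank is its number of defects. Cutting the edges between the two rows identifies the rank $r$ elements of $\M_n$ with the ordered pairs of rank $r$ half-diagrams. For $\J_n$, singletons are forbidden, and so $r\equiv n\pmod2$.

The \emph{interface graph} of $\alpha\in\M_n$ is what one sees along the middle row when forming $\alpha^2$. Its vertex set is $[n]$, and one half of $\alpha$ is drawn on the \emph{top} side of the line and the other on the \emph{bottom} side. A path starts at each defect, leaves on the opposite side, and follows top and bottom arcs alternately. It ends when it meets a singleton or defect on the side where it needs an arc; it may have length $0$. We call the graph \emph{successful} if no path from a defect ends at a singleton or at a defect on its starting side. The next criterion is from \cite{D2}.

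\begin{lemma}\label{lem:crit}
An element of $\M_n$ is idempotent if and only if its interface graph is successful.
\end{lemma}

\begin{proof}
Success says exactly that $\alpha^2$ has the same rank as $\alpha$. In that case $\alpha^2$ has the same two halves as $\alpha$, so $\alpha^2=\alpha$.
\end{proof}

\subsection{Words}

We treat the two planar monoids together. For $\J_n$ we use the alphabet $\{U,D\}$ and put $q=2$. For $\M_n$ we use $\{U,F,D\}$ and put $q=3$. The letters $U,F,D$ have values $1,0,-1$. We match $U$'s with later $D$'s like parentheses, and regard $F$'s as singletons. The unmatched $U$'s and $D$'s of a finite word form a subword $D^iU^j$, and the word is \emph{balanced} if $i=j=0$. A half-diagram of rank $r$ is then a sequence
\[
B_0\bullet B_1\bullet\cdots\bullet B_r
\]
of balanced words separated by defects. The number $\bal(\ell)$ of balanced words of length $\ell$ is given by the Catalan or Motzkin numbers, so
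\begin{equation}\label{eq:bal}
\sum_{\ell\ge0}\bal(\ell)q^{-\ell-1}=1\qquad\text{and}\qquad\bal(\ell)\le Cq^\ell(\ell+1)^{-3/2}.
\end{equation}

Let $S_N$ be the sum of $N$ independent uniform letters. Put $A=\sqrt{2/\pi}$ if $q=2$, and $A=\sqrt{3/(4\pi)}$ if $q=3$. We use Hoeffding's inequality and the standard estimates
\begin{gather}
\Prob(S_N=s)=AN^{-1/2}\Big(1+O\Big(\frac{1+s^2}N\Big)\Big),\qquad\Prob(S_N=s)\le CN^{-1/2},\label{eq:llt}\\
\Prob\big(\min_{j\le N}S_j>-k\big)\le CkN^{-1/2},\qquad\Ex\max_{j\le N}|S_j|\le CN^{1/2}.\label{eq:walk}
\end{gather}
In the first of these, $s\equiv N\pmod2$ when $q=2$.

Suppose $k+l=r$, and let $w$ be a word of length $n$ with sum $l-k$ and at least $k$ unmatched $D$'s. Declare the first $k$ unmatched $D$'s and the last $l$ unmatched $U$'s to be defects. Equally many unmatched $D$'s and $U$'s remain, and we join these by nested arcs. This gives a half-diagram of rank $r$, the \emph{$(k,l)$-reading} of $w$.

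\begin{lemma}\label{lem:read}
Let $\mathfrak a$ be a half-diagram of rank $r$ with $\phi$ singletons. Then there are exactly $f=1+(n+r-\phi)/2$ triples $(k,l,w)$ for which $\mathfrak a$ is the $(k,l)$-reading of $w$.
\end{lemma}

\begin{proof}
Such a triple is determined by $k\in[0,r]$ and the set of nested arcs added in the last step. This set is either empty, or consists of one arc of $B_k$ and all the arcs above it. Every such choice occurs: turn the chosen arcs from $U\cdots D$ into $D\cdots U$, the first $k$ defects into $D$'s, and the other defects into $U$'s. There are $(n-r-\phi)/2$ arcs, so there are $r+1+(n-r-\phi)/2$ choices.
\end{proof}

As $\phi$ is the number of $F$'s in $w$, we write $f=f(w)$. Half-diagrams can thus be counted by counting triples with weight $1/f(w)$.

\section{The ranks of idempotents}\label{sec:rank}

Let $e(n,r)$ be the number of idempotents of rank $r$ in $\J_n$ or $\M_n$, according as $q=2$ or $q=3$.

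\begin{prop}\label{prop:tail}
There is $\rho<1$ such that $e(n,r)\le C\rho^rq^{2n}n^{-3}$ for all $n\ge1$ and all $r$.
\end{prop}

\begin{proof}
We may assume $n\ge7$. Call $B_0\bullet\cdots\bullet B_r$ \emph{crowded} if $B_i$ is empty for at least $r/10$ odd indices $i\in[r-1]$.

We first count half-diagrams according to a longest word $B_j$. Its length $\ell$ satisfies $\ell+1\ge(n+1)/(r+1)$. By \eqref{eq:bal}, once the other words are chosen, the number of possibilities for $B_j$ is at most
\[
C(r+1)^{3/2}q^nn^{-3/2}\prod_{i\ne j}q^{-|B_i|-1}.
\]
Again by \eqref{eq:bal}, the product is a probability distribution on the other words. Under it they are independent, and each is empty with probability $1/q\ge1/3$. Hence there are at most $C(r+1)^{5/2}q^nn^{-3/2}$ half-diagrams of rank $r$. There are at least $(r-3)/2$ odd indices $i\ne j$ in $[r-1]$. So by Hoeffding's inequality, at most $Ce^{-cr}q^nn^{-3/2}$ half-diagrams are not crowded.

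Now fix a crowded top half. It has $h=\lceil r/10\rceil$ disjoint pairs $\{x,x+1\}$ of adjacent defects. In a successful graph, none of these pairs is a bottom arc. So if the bottom half is a reading of $w$, then $w$ does not have the letters $UD$ at any of them.

We count the possible bottom halves by Lemma \ref{lem:read}. At most $q^ne^{-n/18}$ words have more than $n/2$ letters $F$, and every other word has $f(w)\ge n/4$. Since $2h\le n/2$, \eqref{eq:llt} shows that a uniform word avoids $UD$ at the $h$ pairs and has a prescribed sum with probability at most $C(1-q^{-2})^hn^{-1/2}$. The number of bottom halves is therefore at most
\[
C(r+1)q^n\big((1-q^{-2})^hn^{-3/2}+e^{-n/18}\big)\le Ce^{-cr}q^nn^{-3/2}.
\]
Adding the contributions of the crowded and the non-crowded top halves gives the result.
\end{proof}

\section{The infinite interface graph}\label{sec:limit}

Take two independent words indexed by $\Z$, a top word and a bottom word, with independent uniform letters. Almost surely every $U$ and $D$ is matched. Let $\Gamma$ be the resulting graph on $\Z$; its law is translation invariant. For $q=2$ this is the infinite noodle of \cite{CKST}.

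A \emph{type} of rank $r$ is a quadruple $\bt=(k,l,k',l')$ of non-negative integers with $k+l=k'+l'=r$. Cut the top word between positions $0$ and $1$. Its right half has unmatched $D$'s at positions $x_1<x_2<\cdots$, and its left half has unmatched $U$'s at positions $y_1>y_2>\cdots$. In $\Gamma$, each $x_i$ is joined to $y_i$. Instead, declare $x_1,\dots,x_k$ and $y_1,\dots,y_l$ to be defects, and join $x_{k+i}$ to $y_{l+i}$ for all $i\ge1$. Treat the bottom word in the same way using $(k',l')$, and call the resulting graph $\Gamma_\bt$.

Success is defined as before, so an infinite path does not prevent it. The constants in our formulae are built from
\begin{equation}\label{eq:gamma}
\gamma_r=\sum_{\bt\text{ of rank }r}\Prob(\Gamma_\bt\text{ is successful}).
\end{equation}
Clearly $\gamma_0=1$. Also $\gamma_r\ge q^{-2r}$, since type $(r,0,r,0)$ succeeds when both right halves begin with $D^r$.

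Let $W_m=[1-m,m]$. A path \emph{leaves} $W_m$ if it has a vertex outside $W_m$. We say $\Gamma_\bt$ is \emph{$m$-decided} if all its defects lie in $W_m$, and the number of defects whose path leaves $W_m$ is zero (for $q=3$) or at most two (for $q=2$). This event depends only on the letters in $W_m$. Put $\kappa=(qA)^2$, so that $\kappa=8/\pi$ for $q=2$, and $\kappa=27/(4\pi)$ for $q=3$.

\begin{prop}\label{prop:reduce}
Suppose there is $K\ge1$ such that, for all $m\ge1$ and all types $\bt$ of every rank $r$,
\begin{equation}\label{eq:hyp}
\Prob(\Gamma_\bt\text{ is not $m$-decided})\le K^{r+1}m^{-1/8}.
\end{equation}
Then $\gamma_r\le C\rho^r$, and $e(n,r)\sim\kappa\gamma_rq^{2n}n^{-3}$ for each fixed $r$. Moreover,
\[
\sum_re(n,r)=\kappa q^{2n}n^{-3}\Big(\sum_r\gamma_r+O(n^{-c})\Big).
\]
When $q=2$, we require $r\equiv n\pmod2$ in the last two formulae.
\end{prop}

\begin{proof}
Let $r\le\log n$ and $m=\lfloor\sqrt n\rfloor$, with $n$ large. By Lemmas \ref{lem:crit} and \ref{lem:read},
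\begin{equation}\label{eq:exact}
e(n,r)=\sum_\bt\sum_{w,w'}\frac1{f(w)f(w')}.
\end{equation}
The inner sum is over pairs of words of length $n$, with sums $l-k$ and $l'-k'$, whose $(k,l)$- and $(k',l')$-readings exist and form a successful graph.

Identify the positions $[1,m]\cup[n-m+1,n]$ with $W_m$, by reduction modulo $n$. Suppose the letters in these positions make $\Gamma_\bt$ $m$-decided. An unmatched $D$ in a prefix is unmatched in the whole word, and so is an unmatched $U$ in a suffix. Hence the readings of $w$ and $w'$ exist. The finite graph has the same defects as $\Gamma_\bt$, and contains every arc of $\Gamma_\bt$ with both ends in $W_m$.

We claim that each of the two graphs is successful if and only if all the paths from defects that stay in $W_m$ end at defects on the opposite side. Necessity is clear, and so is sufficiency when no path leaves $W_m$. Otherwise $q=2$, and the condition leaves exactly two defects unaccounted for, one on each side. Their paths are infinite or join them to each other. This proves the claim.

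Thus there are events $\mathcal E$ (decided and successful) and $\mathcal N$ (not decided), both depending only on the letters in $W_m$, with the following property. The indicator of success lies between $1_{\mathcal E}$ and $1_{\mathcal E}+1_{\mathcal N}$, both in \eqref{eq:exact} and for $\Gamma_\bt$.

Let $\mathcal F$ be any event depending only on those letters, and let $Z,Z'$ be the sums of the top and bottom letters in $W_m$. Apply \eqref{eq:llt} to the remaining $n-2m$ letters of each word. The probability that $\mathcal F$ holds and both words have the prescribed sums is
\[
\frac{A^2}n\,\Ex\Big[1_{\mathcal F}\Big(1+O\Big(\frac{m+r^2+Z^2+Z'^2}n\Big)\Big)\Big]=\frac{A^2}n\big(\Prob(\mathcal F)+O(n^{-1/2})\big).
\]
We always have $f(w)\ge1$. By Hoeffding's inequality, $f(w)=(n/q)(1+O(n^{-1/3}))$ for all but a proportion $O(\exp(-n^{1/3}))$ of the words. Taking $\mathcal F=\mathcal E$ and $\mathcal F=\mathcal N$, and using \eqref{eq:hyp}, we obtain
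\[
e(n,r)=\kappa q^{2n}n^{-3}\big(\gamma_r+O((r+1)^2K^{r+1}n^{-1/16})\big).
\]
This gives the formula for fixed $r$, and then Proposition \ref{prop:tail} gives $\gamma_r\le C\rho^r$. Finally, choose $\varepsilon>0$ so small that the error terms with $r\le\varepsilon\log n$ have sum $O(n^{-1/32})$. The larger ranks contribute $O(\rho^{\varepsilon\log n})$ to both normalised sums.
\end{proof}

To verify \eqref{eq:hyp}, we pass from $\Gamma_\bt$ to the translation invariant graph $\Gamma$. Let $r\ge1$, and let $v$ be a balanced word of length $2r$. Insert $3r$ new vertices between positions $0$ and $1$, carrying the words
\[
D^l\,v\,U^k\quad\text{(top)}\qquad\text{and}\qquad U^l\,D^{l+l'}U^{k+k'}\,D^k\quad\text{(bottom)}.
\]
Match the enlarged words in the ordinary way, and call the graph $\Gamma_\bt^v$. The $2r$ vertices carrying $v$ are its \emph{terminals}.

\begin{lemma}\label{lem:gadget}
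The graph $\Gamma_\bt^v$ is obtained from $\Gamma_\bt$ by adding the arcs of $v$, and connecting the terminals from below to the $2r$ defects, one to each, through the inserted vertices. After renumbering its vertices, $\Gamma_\bt^v$ is distributed as $\Gamma$ conditioned on an event of probability $q^{-6r}$. For distinct words $v$ these events are disjoint.
\end{lemma}

\begin{proof}
The top letters $D^l$ and $U^k$ are matched with the top defects. The bottom arcs at these $l+k$ vertices lead to the first $l$ and the last $k$ terminals. The bottom arcs at the other $l'+k'$ terminals lead to the bottom defects. The remaining letters are then matched as in $\Gamma_\bt$. The conditioning prescribes $6r$ letters, among them those of $v$.
\end{proof}

\section{The Motzkin monoid $\M_n$}\label{sec:M}

In this section $q=3$, and $C(x)$ is the component of $x$ in $\Gamma$. We use the mass transport principle on $\Z$: if vertices send non-negative masses to one another by a translation invariant rule, then the expected masses sent and received by $0$ are equal.

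\begin{lemma}\label{lem:short}
We have $\Prob(C(0)\not\subseteq[-m,m])\le Cm^{-1/8}$.
\end{lemma}

\begin{proof}
Let $t\ge1$, and let $\mathcal B$ be the event that $0$ is a top singleton and $|C(0)|>t$. A component contains at most two top singletons. Letting each of them send unit mass to every vertex of its component shows that $\Prob(\mathcal B)\le2/t$.

Let $\mathcal A$ be the event that $0$ lies on a top arc $\{0,y\}$, and that the component of $0$ still has more than $t$ vertices after this arc is deleted. For each fixed $y$, replacing the two letters of the arc by $F$'s preserves probabilities and changes no other arc. Hence $\Prob(\mathcal A)\le\Ex[\Phi1_{\mathcal B}]$, where $\Phi$ counts the $y\ne0$ with top letter $F$ for which the top word strictly between $0$ and $y$ is balanced.

To find these $y$ on the right of $0$, scan the letters, jump over each arc that opens, and stop at the first $D$ encountered. Each letter encountered is uniform, so the number of $F$'s found is geometric. The same holds on the left. Thus $\Ex\Phi^2<\infty$, and the Cauchy--Schwarz inequality gives $\Prob(\mathcal A)\le Ct^{-1/2}$.

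If $|C(0)|>2t$, then $0$ lies on an arc whose deletion leaves one of its ends in a component with more than $t$ vertices. By mass transport along arcs, and the symmetry between top and bottom, $\Prob(|C(0)|>2t)\le4\Prob(\mathcal A)$.

If $|C(0)|\le2t$ and $C(0)\not\subseteq[-m,m]$, then $C(0)$ contains an end of an arc longer than $m/(2t)$. By \eqref{eq:walk}, a given vertex is such an end with probability $O((t/m)^{1/2})$. By mass transport within components of size at most $2t$, this case has probability $O(t^{3/2}m^{-1/2})$. Now take $t=\lceil m^{1/4}\rceil$.
\end{proof}

\begin{thm}\label{thm:M}
Let $\gamma_\M=\sum_{r\ge0}\gamma_r$, where $\gamma_r$ is given by \eqref{eq:gamma} with $q=3$. Then $1<\gamma_\M<\infty$, and
\[
|E(\M_n)|=\frac{27\gamma_\M}{4\pi}\cdot\frac{9^n}{n^3}\big(1+O(n^{-c})\big).
\]
\end{thm}

\begin{proof}
For $r=0$ the graph is always decided. For $r\ge1$, apply Lemma \ref{lem:gadget} with $v=F^{2r}$. If $\Gamma_\bt$ is not $m$-decided, then the component of some terminal contains a vertex at distance more than $m$ from it. By Lemma \ref{lem:short}, this has probability at most $2r\cdot3^{6r}Cm^{-1/8}$. So \eqref{eq:hyp} holds, and Proposition \ref{prop:reduce} applies.
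\end{proof}

\section{The Jones monoid $\J_n$}\label{sec:J}

Now let $q=2$. There are no singletons to stop a path, and our argument does not depend on whether $\Gamma$ has an infinite component. We show instead that four long paths are unlikely to start close together.

\subsection{A four-arm estimate}

Suppose the top letters of $\Gamma$ at $x,x+1$ are $UD$, and let $\{a,b\}$, with $a<b$, be the lowest top arc above $\{x,x+1\}$. Changing these letters to $DU$ replaces the two arcs by $\{a,x\}$ and $\{x+1,b\}$, and affects no others. We call this a \emph{switch}.

We say $x$ is \emph{$m$-pivotal} if its letters are $UD$ as above and, after $\{x,x+1\}$ and $\{a,b\}$ are deleted, the component of each of $a,x,x+1,b$ contains a vertex outside $[x-m,x+m]$. The probability $\theta(m)$ of this event does not depend on $x$.

\begin{prop}\label{prop:arm}
For $m\ge2$, we have $\theta(m)\le Cm^{-1/4}\sqrt{\log m}$.
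\end{prop}

\begin{proof}
We may assume $m\ge4$. Put $L=\lfloor m/2\rfloor$. Call $i\in[L]$ \emph{free} if the top letters at $2i-1$ and $2i$ differ. Condition on the set of free indices, and on all letters other than the top letters of the free pairs. The free pairs are then independently $UD$ or $DU$, with equal probabilities. Let $\Gamma_0$ be the graph in which all of them are $UD$.

Draw $\Gamma_0$ in the plane without crossings, with each arc projecting injectively to the horizontal axis. Take a closed disc $\Omega$ whose left and right sides lie on the vertical lines through $\frac12$ and $2L+\frac12$. Choose it to contain the parts between these lines of all arcs with an end in $[2L]$, and of the lowest top arc passing over all of $[2L]$, and to meet no other arc. Inside $\Omega$ we see disjoint curves, each of which is closed or joins two boundary points. Let $N$ be the number of their ends on $\partial\Omega$. Then $N-2$ is the number of unmatched letters in the two words of $\Gamma_0$ on $[2L]$. Changing $DU$ to $UD$ cannot increase this number, so \eqref{eq:walk} gives $\Ex N\le C\sqrt L$.

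Colour the regions of $\Omega$ black and white so that every curve separates the two colours. The segments from $2i-1$ to $2i$ all receive the same colour, say black. Define a multigraph $G$ whose vertices are the black regions. For each free $i$, it has an edge from the region below the top arc $\{2i-1,2i\}$ to the region just above the next arc up.

The switch at $2i-1$ opens a thin vertical passage between these two regions, and different switches use disjoint passages. Declare the edge \emph{open} if its pair is $DU$, and \emph{closed} otherwise. The black regions of $\Gamma$ in $\Omega$ are then exactly the clusters of bond percolation on $G$ with parameter $1/2$.

Let $\partial$ be the set of vertices of $G$ that meet $\partial\Omega$, so $|\partial|\le N$. Call a cluster a \emph{boundary cluster} if it meets $\partial$. Let $Y$ be the number of closed edges joining two distinct boundary clusters.

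Suppose $2i-1$ is $m$-pivotal. Then the two arcs of its switch lie on distinct curves, each running from $\partial\Omega$ to $\partial\Omega$. These curves cut $\Omega$ into three parts, and the white region between the arcs lies in the middle part. The two black regions at the switch lie in the other two parts, and each follows its curve to $\partial\Omega$. So this edge is counted by $Y$, and
\begin{equation}\label{eq:Y}
L\,\theta(m)\le\Ex Y.
\end{equation}

We bound $Y$ as in \cite{AKN,GGR}. For a set $X$ of vertices, consider the edges having an end in a cluster that meets $X$. Let $t(X)$ be their number, and let $h(X)$ be the number that are closed minus the number that are open. Only closed edges can meet two clusters, so
\[
Y=\sum_{Q}h(Q)-h(\partial)\qquad\text{and}\qquad\sum_Qt(Q)\le2L,
\]
where $Q$ ranges over the at most $N$ boundary clusters.

For a fixed $X$, explore its clusters one edge at a time. This exhibits $h(X)$ as the position of a simple random walk at time $t(X)\le L$. Apply Hoeffding's inequality at each time $t\le L$, for $X=\partial$ and for each single vertex of $\partial$. Since $N\le4L+2$, with conditional probability $1-O(1/L)$ we have $|h(X)|\le\sqrt{6t(X)\log L}$ for all these $X$. On this event, the Cauchy--Schwarz inequality gives
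\[
Y\le\sqrt{6\log L}\,\big(\sqrt{2NL}+\sqrt L\big).
\]
We always have $Y\le L$. Taking expectations gives $\Ex Y\le CL^{3/4}\sqrt{\log L}$, and \eqref{eq:Y} completes the proof.
\end{proof}

\subsection{Idempotents}

\begin{lemma}\label{lem:four}
Let $\bt$ have rank $r$. The probability that all defects of $\Gamma_\bt$ lie in $W_m$, and more than two of their paths leave $W_m$, is at most $2r\cdot2^{6r}\theta(m)$.
\end{lemma}

\begin{proof}
Suppose this event occurs. The paths that stay in $W_m$ pair up their defects, so at least four paths leave. Insert the block of Lemma \ref{lem:gadget}, and let $W$ consist of $W_m$ and the inserted vertices. The path going down from a terminal either returns to another terminal within $W$, or leaves $W$. These paths do not depend on $v$. Let $\mu$ be the partial matching of the terminals given by the returning paths, and call the other terminals \emph{exits}.

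Draw the graph in a disc containing just the vertices of $W$ and all arcs between them. Remove a small disc lying above the terminals and containing the arcs of $v$. In the remaining annulus, the returning paths and the paths from the exits to the outer boundary are disjoint. Hence $\mu$ is non-crossing, and no pair of $\mu$ separates two exits in the cyclic order. So $\mu$, together with any non-crossing perfect matching of the exits, is the matching of a balanced word $v$. As there are at least four exits, two choices of $v$ pair the leaving paths differently.

Any balanced word can be turned into $U^rD^r$, through balanced words, by repeatedly replacing $DU$ by $UD$. Therefore some single switch between balanced words changes the pairing of the leaving paths. Let it be at $x$, and let $v$ be the version with letters $UD$ there. Both arcs of the switch belong to $v$.

Delete these two arcs. If two of their four ends were joined by a path within $W$, then the other two would be connected through the switch in both versions, and the pairing would not change. So the components of all four ends leave $W$. Since $W\supseteq[x-m,x+m]$, the vertex $x$ is $m$-pivotal in $\Gamma_\bt^v$.

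By Lemma \ref{lem:gadget}, for each terminal $x$,
\[
\sum_v\Prob(x\text{ is $m$-pivotal in }\Gamma_\bt^v)\le2^{6r}\theta(m).
\]
Summing over the $2r$ terminals proves the lemma.
\end{proof}

\begin{thm}\label{thm:J}
Let $\gamma_\J^{(0)}$ and $\gamma_\J^{(1)}$ be the sums of the $\gamma_r$ over even and odd $r$ respectively, where $\gamma_r$ is given by \eqref{eq:gamma} with $q=2$. Both sums are positive and finite, and
\[
|E(\J_n)|=\frac{8\gamma_\J^{(n\bmod2)}}{\pi}\cdot\frac{4^n}{n^3}\big(1+O(n^{-c})\big).
\]
\end{thm}

\begin{proof}
By \eqref{eq:walk}, some defect lies outside $W_m$ with probability $O(rm^{-1/2})$. Together with Lemma \ref{lem:four} and Proposition \ref{prop:arm}, this gives \eqref{eq:hyp}. Now apply Proposition \ref{prop:reduce}.
\end{proof}

The next result follows from the two theorems and Propositions \ref{prop:tail} and \ref{prop:reduce}.

\begin{cor}
The rank of a uniformly random idempotent of $\M_n$ converges in distribution, and takes the value $r$ with limiting probability $\gamma_r/\gamma_\M$. The analogous statement holds for $\J_n$ along each parity class of $n$. In either monoid, for all $n$ and $r$, the ideal of elements of rank at most $r$ contains all but a proportion $O(\rho^r)$ of the idempotents.\qed
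\end{cor}

\begin{rem}
Since $|\J_n|$ and $|\M_n|$ are of order $q^{2n}n^{-3/2}$, a random element is idempotent with probability of order $n^{-3/2}$. The planar partition monoid of degree $n$ is isomorphic to $\J_{2n}$ \cite{HR}, so Theorem \ref{thm:J} covers it too.
\end{rem}

\subsection{The Kauffman monoid}

The Kauffman monoid $\K_n$ consists of the pairs $(i,\alpha)$ with $i\ge0$ and $\alpha\in\J_n$. The first coordinates add under multiplication, and the number of discarded loops is added to them. So the idempotents of $\K_n$ correspond to the successful interface graphs without cycles.

Let $\mu_s$ be the number of \emph{meanders} on $2s$ points, that is, pairs of non-crossing perfect matchings forming a single cycle. The limit $R=\lim\mu_s^{1/(2s)}$ exists. Its value is unknown, but $11.38\le R^2\le12.91$ \cite{AP}. The link between meanders and idempotents of rank $1$ appears in \cite{D2}. We show that all the other ranks contribute at most a polynomial factor.

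\begin{thm}\label{thm:K}
We have $\mu_s\le|E(\K_{2s-1})|\le s^2\mu_s$. Consequently, $|E(\K_n)|^{1/n}\to R$.
\end{thm}

\begin{proof}
Deleting the last vertex of a meander leaves a successful graph of rank $1$ without cycles. This gives the lower bound.

Conversely, take a successful graph on $[2s-1]$ without cycles. Its rank $r$ is odd. By planarity, it consists of $r$ paths, the $i$th of which joins the $i$th top defect $a_i$ to the $i$th bottom defect $b_i$. Add a vertex $2s=a_{r+1}=b_{r+1}$. Add top arcs $\{a_r,a_{r+1}\}$ and $\{a_i,a_{r-i}\}$ for $1\le i<r/2$, and bottom arcs $\{b_i,b_{r+2-i}\}$ for $1\le i\le(r+1)/2$.

No crossings arise. On indices modulo the even number $r+1$, the new arcs act by $i\mapsto-1-i$ and $i\mapsto1-i$. These maps generate a transitive group, so the result is a meander. Apart from $\{a_r,a_{r+1}\}$, the new arcs on each side form a nested family, which is determined by its innermost arc. Each meander therefore arises at most $s^2$ times.

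Finally, adding a vertical edge shows that $|E(\K_n)|$ is non-decreasing, which deals with even $n$.
\end{proof}

\section{The Brauer and partial Brauer monoids}\label{sec:B}

In this section $N=\binom n2$. For a $2$-subset $e$ of $[n]$, let $\tau_e\in\B_n$ have blocks $e$, $e'$ and $\{i,i'\}$ for $i\notin e$. These $N$ idempotents generate $\B_n\setminus\Sy_n$ \cite{MM}. Recall that $d_n$ is the number of idempotent generating sets of this ideal of minimum size. By the remark closing \cite[Section 3]{DEG}, $d_n$ is also the corresponding number for $\langle E(\PB_n)\rangle$.

\subsection{An integral formula}

The first paragraph of the next proof recalls the classification in \cite[Proposition 8.7]{EG}.

\begin{lemma}\label{lem:int}
For $n\ge2$, we have
\[
d_n=\pi^{-n}\int_{\mathbb C^n}e^{-|z|^2}\prod_{i<j}\big(|z_i+z_j|^2-1\big)\,dz.
\]
\end{lemma}

\begin{proof}
The diagrams of rank $n-2$ form the top $\mathcal D$-class of the ideal. Write $R_e$ and $L_e$ for the $\mathcal R$- and $\mathcal L$-classes of $\tau_e$. Every generating set meets each $R_e$ and each $L_e$. The set $R_e\cap L_f$ contains an idempotent exactly when $e\cap f\ne\emptyset$, and that idempotent is $\tau_e\tau_f$. So an idempotent generating set of size $N$ has the form $\{\tau_e\tau_{\sigma(e)}\}$, for a permutation $\sigma$ with $e\cap\sigma(e)\ne\emptyset$ for all $e$. Conversely, for any such $\sigma$, the product of these idempotents round the cycle of $\sigma$ through $e$ lies in the finite group $R_e\cap L_e$. A power of this product is $\tau_e$, so the set generates.

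Hence $d_n$ is the permanent of $V-I$, where $V_{ef}=|e\cap f|$. If the $z_i$ are independent standard complex Gaussians, then $V$ is the covariance matrix of the variables $z_i+z_j$. By Wick's formula, the expected product of $|z_i+z_j|^2$ over a set of pairs is the corresponding principal subpermanent of $V$. Expanding the product in the statement gives the permanent of $V-I$.
\end{proof}

Let $\zeta$ be the mean of the $z_i$, put $u=|\zeta|^2$, and write $z_i=(\zeta/|\zeta|)(\sqrt u+w_i)$. Then $\sum w_i=0$ and $|z|^2=nu+|w|^2$. After integrating out the argument of $\zeta$, we have $dz=n\pi\,du\,dw$, where $dw$ is Lebesgue measure on the subspace $\sum w_i=0$.

Put $g(y)=\max(y-1,1)$, so that $|y-1|\le g(y)\le y+1$ for $y\ge0$. Define
\[
G(z)=\pi^{-n}e^{-|z|^2}\prod_{i<j}g(|z_i+z_j|^2),\qquad X_n=(2n)^Ne^{-n^2/2},
\]
and consider the regions
\[
\mathcal R_1=\big\{|w|^2\le16n,\ |u-n/2|\le16\sqrt n\big\},\qquad\mathcal R_2=\mathcal R_1\cap\big\{\max_i|w_i|\le n^{1/20}\big\}.
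\]
The function $G$ bounds the integrand of Lemma \ref{lem:int} in absolute value, and equals it on $\mathcal R_2$ for large $n$.

\begin{lemma}\label{lem:tails}
We have $d_n=(1+o(1))\int_{\mathcal R_2}G+O(X_ne^{-n})$.
\end{lemma}

\begin{proof}
It suffices to show that the integral of $G$ outside $\mathcal R_1$ is $O(X_ne^{-n})$, and that its integral over $\mathcal R_1\setminus\mathcal R_2$ is $o(\int G)$.

{\bf Step 1.} The mean of $|z_i+z_j|^2+1$ over all pairs is at most $4u+2|w|^2/n+1$. Write this quantity as $2n\lambda$, and put $\psi(\lambda)=\lambda-1-\log\lambda$. The inequality of arithmetic and geometric means gives
\[
G\le\pi^{-n}e^{-nu-|w|^2}(2n\lambda)^N\le\pi^{-n}X_ne^{n}e^{-T},\qquad\text{where }T=|w|^2/2+N\psi(\lambda).
\]
Outside $\mathcal R_1$, either $|w|^2>16n$ or $|\lambda-1|\ge16/\sqrt n$. In both cases $T\ge8n$ for large $n$. Also $\pi^{-n}\int e^{-T/2}\,dz=O(n^24^n)$. The integral outside $\mathcal R_1$ is therefore $O(X_ne^{-3n}n^24^n)=O(X_ne^{-n})$.

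{\bf Step 2.} Fix values of $z_2,\dots,z_n$ that occur in $\mathcal R_1$, and rotate them so that their mean $s$ is positive. Write $z_j=s+v_j$ for $j\ge2$, and $z_1=s+\xi$. Then
\[
\sum v_j=0,\qquad\sum|v_j|^2=O(n),\qquad s^2=n/2+O(\sqrt n),\qquad|\xi|\ge|w_1|.
\]
In particular $(n-1)/s-2s=O(1)$. Up to a constant factor, the dependence of $G$ on $\xi$ is
\[
H(\xi)=e^{-2s\re\xi-|\xi|^2}\prod_{j\ge2}\frac{g(|2s+\xi+v_j|^2)}{4s^2}.
\]
The mean of the factors in the product is at most $1+\re\xi/s+|\xi|^2/(4s^2)+O(1/n)$. Hence $H(\xi)\le Ce^{-|\xi|^2/3}$.

Now let $|\xi|\le1$, and put $y_j=(\xi+v_j)/(2s)$. Only $O(1)$ indices have $|v_j|>s/2$. For these, $y_j=O(1)$ and the factor is at least $1/(4s^2)$. Every other factor has logarithm $2\re y_j+O(|y_j|^2+1/n)$. Since $\sum|y_j|^2=O(1)$ and $2\sum\re y_j=(n-1)\re\xi/s$, we get $H(\xi)\ge n^{-O(1)}$.

So the region $|\xi|>n^{1/20}$ carries a proportion $O(\exp(-n^{1/10}/4))$ of $\int H$. Integrate over $z_2,\dots,z_n$, and sum over the $n$ choices of distinguished coordinate.
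\end{proof}

\subsection{The asymptotic formula}

\begin{thm}\label{thm:B}
The number of minimum-size idempotent generating sets of $\B_n\setminus\Sy_n$, and of $\langle E(\PB_n)\rangle$, satisfies
\[
d_n\sim\sqrt\pi\,n\Big(\frac43\Big)^{(n-1)/2}(2n)^{\binom n2}\exp\Big(-\frac{n^2}2-\frac n4-\frac{97}{324}\Big).
\]
\end{thm}

\begin{proof}
Put $p_k=\sum w_i^k$. Since $p_1=0$, the sums of $(w_i+w_j)^k$ over $i<j$, for $k=1,2,3,4$, are
\[
0,\qquad(n-2)p_2,\qquad(n-4)p_3,\qquad(n-8)p_4+3p_2^2.
\]
Also $\sum_{i<j}|w_i+w_j|^2=(n-2)|w|^2$. With $y=(w_i+w_j)/(2\sqrt u)$, we have
\[
\log(|z_i+z_j|^2-1)=\log4u+2\re\log(1+y)+\log\Big(1-\frac1{4u|1+y|^2}\Big).
\]
On $\mathcal R_2$ we have $y=O(n^{-9/20})$. Expanding and summing gives, uniformly there,
\begin{align*}
\sum_{i<j}\log(|z_i+z_j|^2-1)={}&N\log4u-\frac{(n-2)\re p_2}{4u}+\frac{(n-4)\re p_3}{12u^{3/2}}-\frac{\re((n-8)p_4+3p_2^2)}{32u^2}\\
&-\frac N{4u}-\frac{(n-2)(|w|^2+2\re p_2)}{16u^2}-\frac N{32u^2}+o(1).
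\end{align*}
Write $u=n/2+t$ and $w=a+ib$, with $a,b$ real. On $\mathcal R_2$ we have $|p_k|\le16n^{1+(k-2)/20}$ for $k=2,3,4$. Substitution therefore yields
\begin{equation}\label{eq:G}
\pi^nG=X_n\exp\Big(-\frac n4-\frac32|a|^2-\frac12|b|^2-t^2+Q+o(1+t^2)\Big),
\end{equation}
where
\[
Q=\frac3{16}-\frac t2+(1+t)\frac{\re p_2}n+\frac{\sqrt2}6\cdot\frac{\re p_3}{\sqrt n}-\frac{\re p_4}{8n}-\frac{3\re(p_2^2)}{8n^2}-\frac{|w|^2+2\re p_2}{4n}.
\]

The factor $\exp(-\frac32|a|^2-\frac12|b|^2)$ has integral $\pi^{n-1}(4/3)^{(n-1)/2}$. After normalisation, it is the law of $w_i=x_i-\bar x$. Here the $x_i$ are independent copies of a centred Gaussian $x$, whose real and imaginary parts are independent with variances $1/3$ and $1$, and $\bar x$ is their average.

Under this law, the conditions on $w$ in $\mathcal R_2$ hold with probability tending to $1$. In probability,
\[
p_2/n\to-2/3,\qquad|w|^2/n\to4/3,\qquad p_4/n\to4/3,\qquad n^{-1/2}\Big(p_3-\sum(x_i^3+2x_i)\Big)\to0.
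\]
The variable $\re(x^3+2x)$ has mean $0$ and variance $56/9$. So for fixed $t$, the variable $Q$ converges in distribution to $-\frac{13}{16}-\frac76t+Z$, where $Z$ is a centred Gaussian of variance $28/81$.

To pass to the limit, we check that $\Ex[e^{2Q}1_{\mathcal R_2}]\le e^{O(1+|t|)}$. On $\mathcal R_2$, all terms of $Q$ except those involving $p_3$ and $p_4$ are $O(1+|t|)$. The average $\bar x$ is independent of $w$, so at the cost of a constant factor we may also impose $|\bar x|\le n^{-1/2}$. Then
\[
p_3=\sum x_i^3+O(\sqrt n),\qquad|p_4|\le8\sum|x_i|^4+O(1),\qquad|x_i|\le2n^{1/20}.
\]
By independence, it remains to bound the $n$th power of
\[
\Ex\Big[\exp\Big(\frac{\sqrt2\re x^3}{3\sqrt n}+\frac{2|x|^4}n\Big);\ |x|\le2n^{1/20}\Big].
\]
On this symmetric range the exponent is bounded, and its first two moments are $O(1/n)$. So the expectation is $1+O(1/n)$, as required.

This bound gives uniform integrability in $w$, and dominated convergence in $t$. From \eqref{eq:G} we obtain
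\[
\int_{\mathcal R_2}G\sim nX_ne^{-n/4}\Big(\frac43\Big)^{(n-1)/2}\int_{-\infty}^\infty\exp\Big(-t^2-\frac76t-\frac{13}{16}+\frac{14}{81}\Big)dt.
\]
The last integral is $\sqrt\pi\exp(\frac{49}{144}-\frac{13}{16}+\frac{14}{81})=\sqrt\pi\,e^{-97/324}$. The term $O(X_ne^{-n})$ in Lemma \ref{lem:tails} is negligible in comparison, and the theorem follows.
\end{proof}

\section{Calculated values}\label{sec:values}

Table \ref{tab:d} compares Theorem \ref{thm:B} with the small values of $d_n$ from \cite{EG}. Table \ref{tab:e} divides the numbers of idempotents computed in \cite{D2} by the number $\bal(n)^2$ of idempotents of rank $0$. Since $\gamma_0=1$, its two rows tend to $\gamma_\J^{(0)}$ and $\gamma_\M$. These values are only illustrative, and are not used in any proof.

\begin{table}[ht]\centering
\begin{tabular}{|c|rrr|}\hline
$n$&3&4&5\\\hline
$d_n$&6&265&126\,140\\
Theorem \ref{thm:B}&5.96&261.8&$1.247\times10^5$\\\hline
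\end{tabular}
\caption{Exact and asymptotic values of $d_n$.}\label{tab:d}
\end{table}

\begin{table}[ht]\centering
\begin{tabular}{|c|rrrrr|}\hline
$n$&2&4&6&8&10\\\hline
$\J_n$&2.00&3.00&3.84&4.52&5.07\\
$\M_n$&1.75&1.89&1.86&1.81&1.76\\\hline
\end{tabular}
\caption{The number of idempotents divided by the number of rank $0$.}\label{tab:e}
\end{table}

\end{document}
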